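\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newcommand{\w}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cas}{\operatorname{Cas}}
\renewcommand{\qedsymbol}{\rule{1.5mm}{2.5mm}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A short computation of the formal cohomology\\ of two quadratic Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Masmoudi and Poncin on the formal Poisson cohomology of structure $2$ of the Dufour-Haraki classification, with their explicit representatives. One homotopy formula reduces the problem, in all degrees at once, to the equations $pq=qr=rp$ in non-negative integers. The same formula proves the results that they announced for structure $7$.

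\medskip
{\bf Key-words:} formal Poisson cohomology, diagonal Poisson structure, complexification, resonance

{\bf Mathematics Subject Classification:} 17B63, 17B56, 53D17
\end{abstract}

\section{Introduction}

A Poisson tensor $\Lambda$ turns the multi-vector fields into a complex, with differential $\delta=[\Lambda,\cdot]$, see Lichnerowicz \cite{Li}. When the coefficients are formal power series, the cohomology $H(\Lambda)$ of this complex is called formal.

Among quadratic tensors, those of the plane were treated by Nakanishi \cite{Na} and the diagonal ones by Monnier \cite{Mo}. The quadratic tensors of $\R^3$ were classified by Dufour and Haraki \cite{DH}. Masmoudi and Poncin \cite{MP} computed the formal cohomology of class $2$ of this list, and stated that of class $7$ without publishing the computations. Their method was later used for twisted structures \cite{AP} and extended to arbitrary dimension \cite{AKMP}.

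Both classes belong to the family
\begin{equation}\label{La}
\Lambda=b\,Y_{12}+(2b+c)\,Y_{23}+a\,Y_{31}\qquad(a,b,c\in\R),
\end{equation}
where
\[Y_1=x_1\p_1+x_2\p_2,\qquad Y_2=x_1\p_2-x_2\p_1,\qquad Y_3=x_3\p_3,\]
and where multiple subscripts denote wedge products. Structure $\Lambda_2$ is the case $c=0$, $b\neq0$, and structure $\Lambda_7$ is the case $c\neq0$. We put $D'=x_1^2+x_2^2$, $D=D'x_3$, and
\[\Pi_h=\iota_{dh}\p_{123}=(\p_1h)\p_{23}+(\p_2h)\p_{31}+(\p_3h)\p_{12}.\]
Let $\mathcal Y$ be the real exterior algebra on $Y_1,Y_2,Y_3$. The main result of \cite{MP} can then be written
\[
H(\Lambda_2)=\begin{cases}
\mathcal Y\oplus\R\,\p_{123},&\text{if }a\neq0,\\
\R[[D]]\,\mathcal Y\oplus\{\Pi_h:h\in W\}\oplus W\p_{123},&\text{if }a=0,
\end{cases}
\]
with $W=\R[[x_3]]\oplus x_1\R[[x_1]]\oplus x_2\R[[x_1]]$.

The proof in \cite{MP} expands cochains in the frame $Y_1,Y_2,Y_3$. This simplifies the differential, but the coefficients acquire the denominator $D$ and are coupled by divisibility conditions. Two auxiliary complexes and an exact triangle are introduced to handle these conditions. One then determines the spectra of certain tridiagonal matrices, computes both auxiliary cohomologies degree by degree, and evaluates the connecting homomorphism. In \cite{AKMP} one of the auxiliary complexes is studied over $\C$ by means of a homotopy formula, but the other one and the triangle remain.

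We use instead the coordinates $x_1\pm ix_2$, $x_3$, in which $\Lambda$ is diagonal and $D$ is a monomial. Divisibility is then read off from exponents, and the Poisson complex itself splits into blocks of dimension at most $8$. Each block is either acyclic or has zero differential. For $\Lambda_2$ with $a=0$, the blocks of the second kind are indexed by the solutions $(p,q,r)\in\N^3$ of
\[pq=qr=rp,\]
that is, by the diagonal and the three axes. The diagonal gives $\R[[D]]\,\mathcal Y$ and the axes give the remaining terms. For $a\neq0$ only two solutions survive. No auxiliary complex, exact sequence or determinant is needed, and the cochain degrees are not treated separately.

The tools are not new. The use of a commuting frame is the starting point of \cite{MP}. Proposition \ref{hom} is a form, with complex coefficients, of Monnier's result on diagonal structures \cite{Mo}. Launois and Richard \cite{LR} recovered that result for integer coefficients, following a homotopy argument of Wambst \cite{Wa}, and Hong \cite{Ho} used weight decompositions for holomorphic toric structures. Caine and Givens \cite{CG} passed to the coordinates $z,\bar z$ in order to diagonalize real structures of type $(1,1)$ on $\C^n$. Cocycles of the form $\Pi_h$ occur in Pichereau's work on isolated singularities \cite{Pi}. Our contribution is to show that these ideas give the cohomology of $\Lambda_2$ and $\Lambda_7$ in full, including the real representatives of \cite{MP}. None of the results just cited is used in the proofs.

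Sections \ref{diff} and \ref{res} deal with the whole family (\ref{La}). The theorem on $\Lambda_2$ is proved in Section \ref{two}, and the theorem on $\Lambda_7$ in Section \ref{seven}.

\section{Diagonalized differential}\label{diff}

For vector fields $U,V$ and a multi-vector field $C$, the Schouten bracket satisfies
\begin{equation}\label{sch}
[U\w V,C]=U\w L_VC-V\w L_UC,
\end{equation}
where $L$ is the Lie derivative. Other sign conventions lead to the same cocycles and coboundaries.

We allow complex coefficients and set
\[z_1=x_1+ix_2,\qquad z_2=x_1-ix_2,\qquad z_3=x_3,\qquad E_j=z_j\,\p/\p z_j.\]
The fields $E_j$ commute, and
\[Y_1=E_1+E_2,\quad Y_2=i(E_1-E_2),\quad Y_3=E_3,\quad D'=z_1z_2,\quad D=z_1z_2z_3.\]
With $e=2b+c$, tensor (\ref{La}) becomes
\begin{equation}\label{diag}
\Lambda=-2ib\,E_{12}-(a-ie)\,E_{13}-(a+ie)\,E_{23}.
\end{equation}

Let $\N=\{0,1,2,\ldots\}$ and $\one=(1,1,1)$. For $n=(n_1,n_2,n_3)\in\N^3$, which we also write $(p,q,r)$, define the {\it block}
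\[B_n=\operatorname{span}_{\C}\bigl\{z^{n-\one}E_J:\ J\subset\{1,2,3\},\ J\text{ contains every }j\text{ with }n_j=0\bigr\}.\]
Here $E_J$ is the wedge product of the $E_j$, $j\in J$, and $E_\emptyset=1$. The condition on $J$ says exactly that $z^{n-\one}E_J$ has no pole. Thus, as $n$ and $J$ vary, these elements run once through the monomial multi-vector fields in the coordinates $z_j$. The space of complex formal cochains is therefore $\prod_nB_n$.

\begin{prop}\label{wedge}
Each block $B_n$ is a subcomplex, on which $\delta$ is the left exterior multiplication by $\lambda_1E_1+\lambda_2E_2+\lambda_3E_3$, where
\begin{equation}\label{lam}
\begin{aligned}
\lambda_1&=a(1-r)+i\bigl(e(r-1)-2b(q-1)\bigr),\\
\lambda_2&=a(1-r)-i\bigl(e(r-1)-2b(p-1)\bigr),\\
\lambda_3&=a(p+q-2)+ie(q-p).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
On $B_n$, the operator $L_{E_j}$ is the scalar $n_j-1$. Apply (\ref{sch}) to the three terms of (\ref{diag}), and note that multiplication by $E_j$ preserves $B_n$.
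\end{proof}

From (\ref{lam}) we obtain
\begin{equation}\label{sum}
p\lambda_1+q\lambda_2+r\lambda_3=a(p+q-2r)+ic(q-p).
\end{equation}

\section{Resonant blocks}\label{res}

We call $n$, or the block $B_n$, {\it resonant} if
\[p\lambda_1=q\lambda_2=r\lambda_3=0.\]
The triples $0$ and $\one$ are resonant for all values of $a,b,c$.

\begin{prop}\label{hom}
(i) The differential vanishes on every resonant block.

\noindent(ii) Every other block is acyclic.
\end{prop}

\begin{proof}
(i) For each $j$, either $\lambda_j=0$ or $n_j=0$. In the second case all elements of $B_n$ contain the factor $E_j$. In both cases $\lambda_jE_j\w B_n=0$.

(ii) Choose $j$ with $n_j\lambda_j\neq0$, and let $\iota$ be the contraction with $dz_j/z_j$. It deletes the factor $E_j$, so it preserves $B_n$, because $n_j\neq0$. As $\iota$ is an antiderivation, Proposition \ref{wedge} gives $\delta\iota+\iota\delta=\lambda_j\,\mathrm{id}$ on $B_n$. Hence any cocycle $C\in B_n$ equals $\delta(\iota C/\lambda_j)$.
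\end{proof}

\begin{cor}\label{coh}
The formal cohomology with complex coefficients is the product of the resonant blocks.
\end{cor}

The blocks with a fixed value of $p+q+r$ add up to the complexification of a finite-dimensional real complex, whose $d$-cochains are the $d$-vector fields with homogeneous coefficients of degree $p+q+r+d-3$. Real homogeneous cocycles therefore give a basis of $H(\Lambda)$ if and only if they give a basis of the complex cohomology. Here and below, a basis is understood degree by degree, so that infinite linear combinations are allowed.

We now write the blocks that will occur in terms of the original fields. Since $D\,\p_{123}=Y_{123}=-2iE_{123}$, we have, for $h=z^n$,
\begin{equation}\label{top}
h\,\p_{123}=-2i\,z^{n-\one}E_{123},\qquad
\Pi_h=-2i\,z^{n-\one}(pE_{23}+qE_{31}+rE_{12}).
\end{equation}
Both cochains lie in $B_n$.

\begin{prop}\label{bases}
The following are bases of $B_n$.

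\noindent(i) If $n=0$: the cochain $\p_{123}$.

\noindent(ii) If $n$ has exactly one non-zero entry $n_j=m$: the cochains $\Pi_h$ and $h\,\p_{123}$, where $h=z_j^m$.

\noindent(iii) If $n=(s+1,s+1,t+1)$, $s,t\in\N$: the cochains $D'^{\,s}x_3^t\,Y_J$, $J\subset\{1,2,3\}$.

\noindent(iv) If $n=(s+1,s+1,0)$, $s\in\N$: the cochains $D'^{\,s}\p_3\w Y_J$, $J\subset\{1,2\}$.
\end{prop}

\begin{proof}
The blocks in (i) and (ii) have dimensions $1$ and $2$, and (\ref{top}) applies. For (iii) and (iv), use that $z_1z_2=D'$, that $E_3=Y_3=x_3\p_3$, and that $E_1,E_2$ have the same complex span as $Y_1,Y_2$.
\end{proof}

\section{Cohomology spaces of structure 2}\label{two}

In this section $c=0$ and $b\neq0$.

\subsection{Resonances}

\begin{prop}\label{res2}
(i) If $a\neq0$, the resonant triples are $0$ and $\one$.

\noindent(ii) If $a=0$, they are $(m,m,m)$, $(m,0,0)$, $(0,m,0)$ and $(0,0,m)$, $m\in\N$.
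\end{prop}

\begin{proof}
The imaginary parts of $p\lambda_1$, $q\lambda_2$, $r\lambda_3$ are $2bp(r-q)$, $2bq(p-r)$, $2br(q-p)$. They vanish if and only if $pq=qr=rp$. If this common value is not zero, then $p=q=r$. If it is zero, at most one of $p,q,r$ is non-zero. For $a=0$ the real parts vanish, which proves (ii).

For $a\neq0$, Equation (\ref{sum}) also requires $p+q=2r$, which leaves only the triples $(m,m,m)$. For these $p\lambda_1=am(1-m)$, so $m$ is $0$ or $1$.
\end{proof}

\subsection{Real representatives}

\begin{theo}[Masmoudi and Poncin]\label{main}
Set $\Cas=\R$ if $a\neq0$, and $\Cas=\R[[D]]$ if $a=0$. Then
\begin{align*}
H^0(\Lambda_2)&=\Cas,\\
H^1(\Lambda_2)&=\Cas Y_1\oplus\Cas Y_2\oplus\Cas Y_3,\\
H^2(\Lambda_2)&=\Cas Y_{23}\oplus\Cas Y_{31}\oplus\Cas Y_{12}\oplus T^2,\\
H^3(\Lambda_2)&=\Cas Y_{123}\oplus T^3,
\end{align*}
in the sense that the right-hand sides consist of cocycles and contain exactly one representative of each class. Here,

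\noindent(i) if $a\neq0$, $T^2=0$ and $T^3=\R\,\p_{123}$;

\noindent(ii) if $a=0$,
\begin{align*}
T^2&=\R[[x_3]]\,\p_{12}\oplus\prod_{m\ge1}x_1^{m-2}\Bigl(\R\,x_1\p_{23}\oplus\R\bigl(x_1\p_{31}+(m-1)x_2\p_{23}\bigr)\Bigr),\\
T^3&=\R[[x_3]]\,\p_{123}\oplus\prod_{m\ge1}x_1^{m-1}(\R\,x_1\oplus\R\,x_2)\,\p_{123}.
\end{align*}
\end{theo}

\begin{proof}
We combine Corollary \ref{coh} with Propositions \ref{bases} and \ref{res2}. If $a\neq0$, the blocks $B_0$ and $B_\one$ give the real basis $\p_{123}$, $Y_J$, as claimed.

Let $a=0$. The origin gives $\p_{123}$, the rest of the diagonal gives the cocycles $D^sY_J$ ($s\ge0$), and the three axes give
\[\Pi_h,\quad h\,\p_{123}\qquad(h=z_1^m,\ z_2^m,\ x_3^m;\ m\ge1).\]
It remains to replace the pair $z_1^m,z_2^m$ by the real pair $x_1^m,x_1^{m-1}x_2$.

For any monomial $h=z^n$, Equations (\ref{top}) and (\ref{sum}) give
\[\delta\Pi_h=(p\lambda_1+q\lambda_2+r\lambda_3)\,h\,\p_{123}=0.\]
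So $\Pi_h$, like $h\,\p_{123}$, is a cocycle for every $h$. If $h=z_1^pz_2^q$ with $p,q\ge1$, both are coboundaries, because $(p,q,0)$ is not resonant. For $h\in\C[z_1,z_2]$, their classes thus depend only on $h$ modulo $z_1z_2$. Now
\[x_1^m\equiv2^{-m}(z_1^m+z_2^m),\qquad x_1^{m-1}x_2\equiv-i\,2^{-m}(z_1^m-z_2^m)\pmod{z_1z_2},\]
so the replacement is an invertible change of basis in cohomology. The new basis is real, and it is that of the statement up to non-zero factors, since
\begin{gather*}
\Pi_{x_3^m}=m\,x_3^{m-1}\p_{12},\qquad \Pi_{x_1^m}=m\,x_1^{m-1}\p_{23},\\
\Pi_{x_1^{m-1}x_2}=x_1^{m-2}\bigl(x_1\p_{31}+(m-1)x_2\p_{23}\bigr).\qedhere
\end{gather*}
\end{proof}

{\bf Remarks.} 1. In \cite{MP} the products over the homogeneous degrees are written as direct sums. Taken literally, these sums describe the cohomology with polynomial coefficients. Our proof covers that case too, with $\bigoplus_nB_n$ in place of $\prod_nB_n$.

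2. Theorems 1 and 2 of \cite{MP} also record that their auxiliary complex $\mathcal P$ has the same $H^0$ and $H^1$ as the Poisson complex. We did not need this fact, but it follows from the same homotopy. In our notation, $\mathcal P$ is made of blocks $\widehat B_n\supset B_n$, spanned by the $z^{n-\one}E_J$ such that $|J\cap\{1,2\}|\ge2-p-q$, and $3\in J$ if $r=0$. The two blocks differ only when exactly one of $p,q$ vanishes, say $q=0<p$, and then $B_n$ has no cohomology in degrees $0$ and $1$. Neither has $\widehat B_n$. Indeed, the homotopy of Proposition \ref{hom} works on $\widehat B_n$ with $j=3$ if $r\ge1$, and with $j=2$ if $r=0$ and $p\ge2$, while $\widehat B_{(1,0,0)}$ vanishes in degrees $0$ and $1$.

\section{Cohomology spaces of structure 7}\label{seven}

We now assume $c\neq0$. The next statement gathers Theorems 5 to 9 of \cite{MP}.

\begin{theo}\label{th7}
(i) If $a\neq0$, then $H(\Lambda_7)=\mathcal Y\oplus\R\,\p_{123}$.

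\noindent(ii) If $a=0$, then
\[H(\Lambda_7)=\Cas\mathcal Y\oplus\R[[x_3]]\,\p_{12}\oplus\R[[x_3]]\,\p_{123}\oplus K.\]
The space $K$ vanishes unless $c=-2kb$ for an integer $k\ge1$, in which case
\[K=D'^{\,k-1}\p_3\w(\R\oplus\R Y_1\oplus\R Y_2\oplus\R Y_{12}).\]
The algebra $\Cas$ of Casimir functions is $\R[[D']]$ if $b=0$, and $\R[[x_3]]$ if $2b+c=0$. If $b(2b+c)>0$ and $b/c=\beta/\gamma$, with coprime integers $\beta>0$ and $\gamma$, then
\[\Cas=\prod_{\nu\in\N,\ \nu\gamma\ \mathrm{even}}\R\,D'^{\,\nu\beta+\nu\gamma/2}x_3^{\nu\beta}.\]
In all other cases $\Cas=\R$.
\end{theo}

\begin{proof}
By (\ref{sum}), a resonant triple satisfies $p=q$ and $a(p-r)=0$. If $a\neq0$, then $p=q=r$, and the real part $ap(1-p)$ of $p\lambda_1$ vanishes. The resonant triples are again $0$ and $\one$, which gives (i).

Let $a=0$ and $p=q$. Then $\lambda_2=-\lambda_1$ and $\lambda_3=0$, so resonance means $p=0$ or $\lambda_1=0$. By Proposition \ref{bases}, the triples $(0,0,r)$ give $\R[[x_3]]\,\p_{12}\oplus\R[[x_3]]\,\p_{123}$. The other resonant triples are the $(s+1,s+1,t+1)$ with
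\begin{equation}\label{line}
2bs=(2b+c)\,t,\qquad s\ge0,\quad t\ge-1.
\end{equation}
For $t=-1$ this reads $c=-2(s+1)b$, and Proposition \ref{bases}(iv) gives $K$. The solutions with $t\ge0$ give $\Cas\mathcal Y$, where $\Cas$ has the corresponding monomials $D'^{\,s}x_3^t$ as a basis.

We finally list these solutions. If $b=0$, the condition is $t=0$. If $2b+c=0$, it is $s=0$. If $b(2b+c)<0$, or if $b/c$ is irrational, it is $s=t=0$. In the remaining case, (\ref{line}) reads $2\beta(s-t)=\gamma t$. Then $\beta$ divides $t$, so $t=\nu\beta$ and $s=\nu\beta+\nu\gamma/2$, with $\nu\in\N$ and $\nu\gamma$ even. All these values of $s$ are non-negative, as $2\beta+\gamma>0$.
\end{proof}

{\bf Remark.} The block decomposition and Proposition \ref{hom} hold, with the same proofs, for any quadratic tensor of $\R^d$ that is diagonal in suitable complex linear coordinates. The method of \cite{MP,AKMP} has a wider range: it also admits commuting fields with a nilpotent part, as in classes $3$ and $9$ of the classification.

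\end{document}
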